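\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Growth of Sobolev norms for Gaussian data]{On the short-time growth of Sobolev norms for the 2D Euler equation with Gaussian data}
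\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bedrossian and Latocca conjectured that the 2D Euler flow on $\T^2$ initially increases the mean $H^s$ norm of every non-steady Gaussian vorticity with independent Fourier coefficients in $H^\sigma$, for $0<s\le\sigma$. We prove this for $s\geq1$, and in mean square for $s\geq1/2$. For spectra invariant under quarter turns, including all radial spectra, we prove it for every $s>0$. No regularity beyond $H^s$ is required. The exponent $1/2$ is sharp: the second-order growth coefficient, conjectured never to be negative, is nonnegative for all spectra if and only if $s\geq1/2$. The proof measures, on pairs of Euler triads, how far the Sobolev weight is from the affine law in Liu's classification of invariant Gaussian measures.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

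\subsection{Background and motivation}
A two-dimensional ideal fluid started from random data is expected to move enstrophy toward small scales. The first test of this expectation is whether the Sobolev norms of the vorticity begin to increase on average.

We study this question on $\T^2=(\R/2\pi\Z)^2$ for the Euler equation
\begin{equation}\label{euler}
\partial_t\Omega+u\cdot\nabla\Omega=0,\qquad u=\nabla^\perp\Delta^{-1}\Omega,\qquad \Omega(0)=\Omega_{in},
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$. The initial vorticity is the Gaussian series
\begin{equation}\label{data}
\Omega_{in}(x)=\sum_{n\in\Z^2_*}a_ng_ne^{in\cdot x},\qquad \Z^2_*=\Z^2\setminus\{0\}.
\end{equation}
We call $a=\{a_n\}$ the \emph{spectrum} and write $\mathcal S(a)=\{n:a_n\ne0\}$. The spectrum is \emph{degenerate} if $\mathcal S(a)$ lies on a line through the origin or on a circle centered at the origin. In that case $\Omega_{in}$ is almost surely a steady shear or cellular flow.

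Bedrossian and Latocca \cite{BL} computed the coefficient $\gamma_{s,a}$ of $t^2$ in the formal expansion of $\E\|\Omega(t)\|_{H^s}^2$. They showed that it is generically nonzero for smooth spectra, and used this to rule out invariance of the law of $\Omega_{in}$. They then posed two conjectures. The first concerns invariance and quasi-invariance, and its invariance part was proved by Liu \cite{Liu}. The second, stated in \cite[Section~1.3]{BL} together with the sign prediction that motivates it, concerns the direction of the motion.

\begin{conjecture}[Bedrossian--Latocca]
Let $\sigma>0$, let $a\in h^\sigma$ be non-degenerate, and let $s\in(0,\sigma]$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the coefficient $\gamma_{s,a}$ is not negative;
\item there are $c,t_0>0$ such that $\E\|\Omega(t)\|_{H^s}\geq\E\|\Omega_{in}\|_{H^s}+ct^2$ for $0\le t<t_0$.
\end{enumerate}
\end{conjecture}

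We determine exactly for which $s$ part (a) holds, and we prove the mean-square form of (b) in that whole range. We prove (b) as stated for $s\geq1$, and for all $s>0$ when the spectrum is radial.

\subsection{Main results}
The torus carries its normalized measure. We write $n^\perp=(-n_2,n_1)$, $\jb n=(1+|n|^2)^{1/2}$ and $\|f\|_{H^s}^2=\sum_n\jb n^{2s}|f_n|^2$. Our assumptions are those of \cite{BL,Liu}.
\begin{itemize}[leftmargin=3em]
\item[$(\mathbf A_1)$] We have $g_{-n}=\overline{g_n}$. As $n$ runs over one representative of each pair $\pm n$, the real and imaginary parts of $g_n$ are independent $\mathcal N(0,1)$ variables.
\item[$(\mathbf A_2)$] We have $a\in h^\sigma$ for some $\sigma>0$. This means that $a$ is real and even, and $\sum_n\jb n^{2\sigma}a_n^2<\infty$.
\end{itemize}
Then $\Omega_{in}$ is almost surely H\"older continuous (Lemma~\ref{lem:random}). By Yudovich's theorem \cite{Yu}, \eqref{euler} has a unique global solution with bounded vorticity, denoted by $\Omega(t)=\Phi_t\Omega_{in}$.

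We allow a cutoff in the conserved enstrophy. For $L\in(0,\infty]$, put
\[
\E_L[Y]=\E\big[Y\,\mathbf 1_{\{\|\Omega_{in}\|_{L^2}\le L\}}\big],
\]
so that $\E_\infty=\E$.

\begin{maintheorem}\label{thm1}
Assume $(\mathbf A_1)$ and $(\mathbf A_2)$, with $a$ non-degenerate. Let $s\in(0,\sigma]$, $m\in\{1,2\}$ and $L\in(0,\infty]$. Suppose that one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $ms\geq1$;
\item $a_{n^\perp}=a_n$ for all $n$.
\end{enumerate}
Then there are $c,t_0>0$, depending on $a,s,m,L$, such that
\[
\E_L\|\Omega(t)\|_{H^s}^m\geq\E_L\|\Omega_{in}\|_{H^s}^m+ct^2\qquad\text{for }|t|\le t_0.
\]
\end{maintheorem}

To describe $\gamma_{s,a}$, we recall the interaction coefficient
\[
\kappa(p,q)=\tfrac12(q\cdot p^\perp)\big(|q|^{-2}-|p|^{-2}\big).
\]
Following \cite{EHS}, a pair $p,q$ is \emph{non-degenerate} if $\kappa(p,q)\neq0$. A symmetric set that contains no such pair lies on a line through the origin or on a centered circle. Indeed, two of its points that are not collinear have equal length, and every other point fails to be collinear with one of these two.

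\begin{definition}
Let $f$ be a radial function on $\R^2\setminus\{0\}$ and let $|p|\ne|q|$. The \emph{affine defect} of $f$ is
\[
\delta_{p,q}f(k)=f(k)-c_0-c_1|k|^{-2},
\]
where $c_0,c_1$ are chosen so that $\delta_{p,q}f$ vanishes at $p$ and at $q$.
\end{definition}

With $\varphi(k)=\jb k^{2s}$, set
\begin{equation}\label{gamma}
\gamma_{s,a}=\lim_{R\to\infty}\ 8\sum_{\substack{|p|,|q|\le R\\ |p|\ne|q|}}\kappa(p,q)^2\,\delta_{p,q}\varphi(p+q)\,a_p^2a_q^2 .
\end{equation}
This is the coefficient of \cite{BL}, up to a positive numerical factor. We shall see that the limit exists for every $s\in(0,\sigma]$.

\begin{maintheorem}\label{thm2}
Let $0<s\le\sigma$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $s\geq1/2$, then $\gamma_{s,a}>0$ for every non-degenerate $a\in h^\sigma$.
\item If $s<1/2$, then $\{a\in h^\sigma:\gamma_{s,a}<0\}$ is open and nonempty. For all large $n$, it contains every spectrum with $\mathcal S(a)=\{\pm(1,0),\pm(n,1)\}$. For such a spectrum, almost surely $\|\Omega(t)\|_{H^s}<\|\Omega_{in}\|_{H^s}$ for all sufficiently small $t\ne0$. Moreover, for $m\in\{1,2\}$ and $L<\infty$ there are $c,t_0>0$ with
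\begin{equation}\label{decay}
\E_L\|\Omega(t)\|_{H^s}^m\le\E_L\|\Omega_{in}\|_{H^s}^m-ct^2\qquad\text{for }|t|\le t_0.
\end{equation}
\end{enumerate}
\end{maintheorem}

Thus part (a) of the conjecture holds for all spectra exactly when $s\geq1/2$. Under any finite enstrophy cutoff, the same threshold governs mean-square growth.

\begin{example}
For $a_n=\jb n^{-\lambda}$ with $\lambda>1$, Theorem~\ref{thm1}(ii) gives (b) for every $s\in(0,\lambda-1)$. It also applies, for every $s\in(0,4]$, to $a_n=\jb n^{-5}/\log(3+\jb n^2)$. For this spectrum, $\gamma_{s,a}>0$ was verified in \cite{BL} for some $s\in(0,1)$.
\end{example}

\begin{remark}\label{rem:scope}
For spectra without the symmetry (ii), two cases of (b) are not decided here. The first is the first moment for $1/2\le s<1$, where we prove growth only in mean square. The second is $s<1/2$ without a cutoff. There we do not know whether $\E\|\Omega(t)\|_{H^s}$ is finite, because the available long-time bounds are double exponential. Remark~\ref{rem:tail} shows that (b) can hold for the spectra of Theorem~\ref{thm2}(ii) only if the corresponding two-mode solutions violate every bound of the form $Ce^{Ct^2}$.
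\end{remark}

The method also extends the classification in \cite{Liu} to non-Gaussian laws of regularity $H^{1/2}$. We say that a real, mean-zero random field has \emph{random phases} if, conditionally on the moduli of its Fourier coefficients, their phases (one for each pair $\pm n$) are independent and uniform.

\begin{corollary}\label{cor}
Let $\Omega_{in}$ have random phases, with $\E\|\Omega_{in}\|_{H^{1/2}}^5<\infty$. If its law is invariant under the Euler flow, then $\Omega_{in}$ is almost surely a shear or cellular flow.
\end{corollary}

\subsection{Ingredients of the proof}
Our starting point is the key idea of \cite{Liu}. Conditioning on part of the randomness reduces the Euler nonlinearity to single triads, and a triad with three distinct side lengths conserves $\sum_kf(k)|\Omega_k|^2$ exactly when $f$ is affine in $|k|^{-2}$ on that triad. Liu applies this to the inverse variances of an invariant measure. We apply it to the Sobolev weight, which is not affine, and determine the sign of the defect. There are three steps.
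\begin{itemize}[leftmargin=2.5em]
\item[1)] \emph{Expansion without loss of derivatives.} In Lagrangian variables, $\|\Omega(t)\|_{H^s}^2$ is analytic in $t$. The radius of convergence is controlled by a H\"older norm of order below $s$. This gives access to the endpoint $s=\sigma$ and to arbitrarily small $\sigma$.
\item[2)] \emph{Pairing of triads.} A pair $p,q$ feeds the two modes $q\pm p$. One of the two defects may be negative, so we estimate their sum. For $|p|\ll|q|$ this sum behaves like a second difference of $|k|^{2s}$, a function that is convex precisely when $s\geq1/2$. For the first moment, the negative term produced by the square root is absorbed into the same pair sum.
\item[3)] \emph{Reduction to two weights.} Positivity of the averaged defect is preserved under convex increasing changes of the weight. It therefore suffices to treat $|k|$ in general, and $\log|k|$ in the symmetric case.
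\end{itemize}

\subsection{Review of the literature}
The constraints that energy and enstrophy impose on a triad go back to Fj{\o}rtoft \cite{Fj} and Kraichnan \cite{Kr}. They do not by themselves fix the direction of transfer; see \cite{BB} for a recent physical model of that direction. Second time derivatives of Gaussian ensembles appear already in the work of Proudman and Reid \cite{PR} on isotropic turbulence in three dimensions. Convexity in time has also been used to prove singularity of transported Gaussian measures \cite{NT}.

The closest earlier work is \cite{BL}, to which the pair formula for $\gamma_{s,a}$ is due. The expansion is justified there for $\sigma>3$ and $s<\sigma-3$, under an invariance or quantitative quasi-invariance hypothesis that is then contradicted. As the authors point out, this does not prove growth. Long-time growth of vorticity gradients is a separate question; see \cite{De,KS,JYZ,AS}.

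Time analyticity of particle paths is due to Serfati \cite{Se}; see also \cite{Sh}. We use the approach of Frisch and Zheligovsky \cite{FZ} through Cauchy's invariants.

\medskip
Section~\ref{sec2} establishes the short-time expansion. Section~\ref{sec3} averages its coefficients and proves positivity. The main results are deduced in Section~\ref{sec4}.

\section{Probabilistic setup and short-time expansion}\label{sec2}

Fix $s>0$ and a non-integer $\beta$ with $\max(s-1,0)<\beta<s$. Let $\X$ be the closure of the real, mean-zero trigonometric polynomials in the norm
\[
\|w\|_\X=\|w\|_{C^\beta}+\|w\|_{H^s}.
\]
Constants in this section may depend on $s$ and $\beta$.

\subsection{Regularity of the data}
Write $I_k=|(\Omega_{in})_k|^2$, and let $\I$ be the $\sigma$-field generated by the $I_k$. Let $\Omega^R$ be the projection of $\Omega_{in}$ onto the modes $|k|\le R$. The series \eqref{data} has random phases, and $\E I_k=2a_k^2$.

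\begin{lemma}\label{lem:random}
Let $\Omega_{in}$ have random phases, with $\E\|\Omega_{in}\|_{H^s}^r<\infty$ for some $r\geq1$. Then $\Omega_{in}\in\X$ almost surely, $\E\|\Omega_{in}\|_\X^r\le C_r\E\|\Omega_{in}\|_{H^s}^r$, and $\E\|\Omega^R-\Omega_{in}\|_\X^r\to0$. Under $(\mathbf A_1)$ and $(\mathbf A_2)$ with $s\le\sigma$, this applies for every $r<\infty$.
\end{lemma}

\begin{proof}
Let $f=\Omega_{in}-\Omega^R$ with $R\geq0$, and take $r'>\max(r,2,2/(s-\beta))$. Conditionally on $\I$, the value $\jb\nabla^sf(x)$ is a sum of independent terms $2\jb k^s\sqrt{I_k}\cos\vartheta_k$ with uniform phases $\vartheta_k$. The Sobolev embedding and Khintchine's inequality give
\[
\E\big[\|f\|_\X^{r'}\,\big|\,\I\big]\le C\,\E\big[\|\jb\nabla^sf\|_{L^{r'}}^{r'}\,\big|\,\I\big]\le C\|f\|_{H^s}^{r'}.
\]
By Jensen's inequality, the outer bound also holds with $r$ in place of $r'$. Now take expectations and use dominated convergence.
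\end{proof}

\subsection{Analyticity of the Sobolev norm}

\begin{proposition}\label{prop:analytic}
There are $\varepsilon,C>0$ and continuous functions $N_j:\X\to\R$ such that
\begin{equation}\label{Nj}
|N_j(w)|\le C\varepsilon^{-j}\|w\|_{C^\beta}^j\|w\|_{H^s}^2
\end{equation}
and
\[
\|\Phi_tw\|_{H^s}^2=\sum_{j\geq0}N_j(w)t^j\qquad\text{whenever }|t|\,\|w\|_{C^\beta}<\varepsilon.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: The particle map.}
Write $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. First let $w$ be a trigonometric polynomial. Let $X_t(y)=y+\xi(t,y)$ be the flow of $u$, and put $v=\partial_t\xi=u\circ X_t$. Transport of vorticity and incompressibility read
\[
\{v_1,X_1\}+\{v_2,X_2\}=w,\qquad \{X_1,X_2\}=1.
\]
Hence
\[
\operatorname{curl}v=w-\{v_1,\xi_1\}-\{v_2,\xi_2\},\qquad \operatorname{div}v=-\{v_1,\xi_2\}-\{\xi_1,v_2\}.
\]
Since $v$ has mean zero, we obtain $v=\nabla^\perp\Delta^{-1}w+\mathcal B(\xi,v)$, where
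\[
\mathcal B(\xi,v)=-\nabla^\perp\Delta^{-1}\big(\{v_1,\xi_1\}+\{v_2,\xi_2\}\big)-\nabla\Delta^{-1}\big(\{v_1,\xi_2\}+\{\xi_1,v_2\}\big).
\]
By the Schauder estimates, $\mathcal B$ is a bounded bilinear map on $Y=C^{1+\beta}(\T^2;\C^2)$. Choose $\eta>0$ so small that $\|\xi\|_Y\le\eta$ implies $\|\mathcal B(\xi,\cdot)\|\le1/2$ and
\begin{equation}\label{lip}
|\xi(y+h)-\xi(y)|\le|h|/4.
\end{equation}
In this ball, $\xi$ solves
\begin{equation}\label{ode}
\partial_t\xi=\big(\mathrm{Id}-\mathcal B(\xi,\cdot)\big)^{-1}\nabla^\perp\Delta^{-1}w,\qquad \xi(0)=0.
\end{equation}

The right-hand side of \eqref{ode} is holomorphic in $\xi$. Its size and Lipschitz constant are at most $C\|w\|_{C^\beta}$. Thus, for a suitable $\varepsilon$ and every $w\in\X$, Picard iteration yields a unique solution that is holomorphic on the complex disc
\[
U_w=\{t\in\C:|t|\,\|w\|_{C^\beta}<\varepsilon\}.
\]
It satisfies $\|\xi\|_Y\le\eta$ and depends continuously on $w$.

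For real $t\in U_w$ we claim that $X_t=\mathrm{id}+\xi(t)$ is an area-preserving diffeomorphism and that $\Phi_tw=w\circ X_t^{-1}$. For trigonometric polynomials this follows from uniqueness for \eqref{ode}. For general $w\in\X$, approximate $w$ by trigonometric polynomials. The corresponding solutions converge uniformly to $w\circ X_t^{-1}$. This limit is a bounded weak solution, so it equals $\Phi_tw$ by Yudovich uniqueness.

\smallskip
\emph{Step 2: Integer derivatives.}
Write $s=\ell+\theta$, with $\ell$ an integer and $0\le\theta<1$. Then
\begin{equation}\label{binom}
\|f\|_{H^s}^2=\sum_{j=0}^\ell\binom\ell j\sum_{i_1,\dots,i_j\in\{1,2\}}\|\partial_{i_1}\cdots\partial_{i_j}f\|_{H^\theta}^2 .
\end{equation}
Set $D_1=\{\cdot,X_2\}$ and $D_2=\{X_1,\cdot\}$. The coefficients of these operators are bounded in $C^\beta$ and holomorphic on $U_w$. Multiplication by a $C^\beta$ function is bounded on $H^r$ for $0\le r<\beta$ \cite[Section~2.8]{Tr}, and hence for $0\le r\le s-1$. Consequently, for $j\le\ell$, the function
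\[
F(t)=D_{i_1}\cdots D_{i_j}w
\]
is holomorphic on $U_w$ with values in $H^\theta$. It depends continuously on $w\in\X$ and satisfies $\|F(t)\|_{H^\theta}\le C\|w\|_{H^s}$. For real $t$, the chain rule gives
\[
\partial_{i_1}\cdots\partial_{i_j}\Phi_tw=F(t)\circ X_t^{-1}.
\]

\smallskip
\emph{Step 3: The fractional derivative.}
If $\theta=0$, then $\|F\circ X_t^{-1}\|_{L^2}^2=\int F^2\,dy$ for real $t$, and the right-hand side is holomorphic on $U_w$. Now let $0<\theta<1$. For a constant $c_\theta>0$,
\[
\jb n^{2\theta}=1+c_\theta\int_0^\infty\big(1-e^{-\tau|n|^2}\big)e^{-\tau}\tau^{-1-\theta}\,d\tau .
\]
Expressing $e^{-\tau|n|^2}$ through the heat kernel, we obtain
\begin{equation}\label{gag}
\|f\|_{H^\theta}^2=\|f\|_{L^2}^2+\int_{\T^2}\!\int_{\R^2}|f(x+z)-f(x)|^2J(z\cdot z)\,dz\,dx,
\end{equation}
where
\[
J(\zeta)=\frac{c_\theta}{8\pi}\int_0^\infty e^{-\tau-\zeta/(4\tau)}\tau^{-2-\theta}\,d\tau .
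\]
The function $J$ is holomorphic on $\{\operatorname{Re}\zeta>0\}$, decreases on $(0,\infty)$, and satisfies $|J(\zeta)|\le J(\operatorname{Re}\zeta)$.

For real $t$, substitute $x=X_t(y)$ and $x+z=X_t(y+h)$ in \eqref{gag}. This gives
\begin{equation}\label{lag}
\|F\circ X_t^{-1}\|_{H^\theta}^2=\int_{\T^2}F^2\,dy+\int_{\T^2}\!\int_{\R^2}\big(F(y+h)-F(y)\big)^2J(z_t\cdot z_t)\,dh\,dy,
\end{equation}
with $z_t=h+\xi(t,y+h)-\xi(t,y)$.

The right-hand side of \eqref{lag} makes sense for complex $t\in U_w$, the dot product being bilinear. Indeed, \eqref{lip} implies $\operatorname{Re}(z_t\cdot z_t)\geq|h|^2/4$. Moreover, the substitution $h=2z$, the triangle inequality and \eqref{gag} give
\[
\int_{\T^2}\!\int_{\R^2}|F(y+h)-F(y)|^2J(|h|^2/4)\,dh\,dy\le16\|F\|_{H^\theta}^2 .
\]
So the right-hand side of \eqref{lag} is holomorphic on $U_w$ and bounded by $C\|w\|_{H^s}^2$. By dominated convergence, it is continuous in $w$ for each fixed $t$.

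By \eqref{binom}, the function $t\mapsto\|\Phi_tw\|_{H^s}^2$ has an extension to $U_w$ with the same three properties. Cauchy's integral formula now gives \eqref{Nj} and the continuity of its Taylor coefficients.
\end{proof}

Note that $N_0(w)=\|w\|_{H^s}^2$. For $m\in\{1,2\}$ and $w\neq0$, the first two Taylor coefficients of $\|\Phi_tw\|_{H^s}^m$ are
\begin{equation}\label{Mj}
M_1=\frac m2N_0^{m/2-1}N_1,\qquad M_2=\frac m2N_0^{m/2-1}\Big(N_2-\frac{2-m}4\,\frac{N_1^2}{N_0}\Big).
\end{equation}
Set $M_j(0)=0$. By \eqref{Nj} we have $|M_j(w)|\le C\|w\|_{C^\beta}^j\|w\|_{H^s}^m$, and $M_j$ is continuous on $\X$.

\begin{lemma}\label{lem:taylor}
There is $\varepsilon_0>0$ such that, for all $w\in\X$ and all $t\in\R$,
\[
\Big|\mathbf 1_{\{|t|\|w\|_{C^\beta}\le\varepsilon_0\}}\|\Phi_tw\|_{H^s}^m-\|w\|_{H^s}^m-tM_1(w)-t^2M_2(w)\Big|\le C|t|^3\|w\|_\X^{m+3}.
\]
\end{lemma}

\begin{proof}
Let $w\ne0$ and $\tau=|t|\|w\|_{C^\beta}$. If $\varepsilon_0$ is small and $\tau\le\varepsilon_0$, then $\|\Phi_tw\|_{H^s}^2/N_0\in[1/2,3/2]$ by Proposition~\ref{prop:analytic}. Taylor's formula for $x^{m/2}$ at $x=1$ then bounds the error by $C\tau^3\|w\|_{H^s}^m$. If $\tau>\varepsilon_0$, the first term is absent, and the remaining terms are at most $C(1+\tau+\tau^2)\|w\|_{H^s}^m\le C'\tau^3\|w\|_{H^s}^m$.
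\end{proof}

\section{Positivity of the averaged triad interactions}\label{sec3}

Put $\chi(k)=\jb k^s$, so that $\varphi=\chi^2$. For $0<|p|<|q|$, let $\nu_{p,q}$ be the probability measure giving mass $1/2$ to each of $q+p$ and $q-p$. Define
\begin{equation}\label{K}
K_m(p,q)=\kappa(p,q)^2\int\Big(\delta_{p,q}\varphi(k)-\frac{2-m}2\big(\chi(k)-\chi(q)\big)^2\Big)\,d\nu_{p,q}(k).
\end{equation}
This kernel is even in each of $p$ and $q$. The section is devoted to the following two statements.

\begin{proposition}\label{prop:average}
Let $\Omega_{in}$ have random phases, and let $m\in\{1,2\}$. On the event $\{\Omega^R\ne0\}$,
\[
\E\big[M_2(\Omega^R)\,\big|\,\I\big]\geq2m\,\|\Omega^R\|_{H^s}^{m-2}\sum_{|p|<|q|\le R}K_m(p,q)I_pI_q,
\]
with equality when $m=2$.
\end{proposition}

\begin{proposition}\label{prop:positive}
Let $0<|p|<|q|$ and $m\in\{1,2\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
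\item If $ms\geq1$, then $K_m(p,q)\geq0$, with strict inequality for every non-degenerate pair.
\item For every $s>0$, we have $K_m(p,q)+K_m(p,q^\perp)>0$.
\end{enumerate}
\end{proposition}

\subsection{Conditioning on the moduli}
In Fourier variables, \eqref{euler} becomes
\[
\dot\Omega_k=\sum_{p+q=k}\kappa(p,q)\Omega_p\Omega_q .
\]
For $p,q,r\in\Z^2_*$ with $p+q+r=0$, define the symmetric expression
\[
\Gamma(p,q,r)=\varphi(r)\kappa(p,q)+\varphi(p)\kappa(q,r)+\varphi(q)\kappa(r,p).
\]
Since $q\cdot p^\perp=r\cdot q^\perp=p\cdot r^\perp$, this expression vanishes if $\varphi$ is replaced by $c_0+c_1|k|^{-2}$. This is the affine law used in \cite{Liu}. Subtracting the affine interpolant of $\varphi$ at $p$ and $q$, we find
\begin{equation}\label{Gamma}
\Gamma(p,q,r)=\kappa(p,q)\,\delta_{p,q}\varphi(r)\qquad\text{if }|p|\ne|q|.
\end{equation}
Also, $\Gamma=0$ if the three vectors are collinear or if two of them have the same length.

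Let $w$ be a trigonometric polynomial. Then $\Phi_tw$ is smooth, and
\[
\frac d{dt}\|\Omega\|_{H^s}^2=2\sum_{p+q+r=0}\varphi(r)\kappa(p,q)\Omega_p\Omega_q\Omega_r=\frac23\sum_{p+q+r=0}\Gamma(p,q,r)\Omega_p\Omega_q\Omega_r .
\]
Differentiating once more gives
\begin{align}
N_1(w)&=\frac23\sum_{p+q+r=0}\Gamma(p,q,r)\,w_pw_qw_r,\label{N1}\\
N_2(w)&=\sum_{p+q+r=0}\ \sum_{p'+q'=r}\Gamma(p,q,r)\kappa(p',q')\,w_pw_qw_{p'}w_{q'}.\label{N2}
\end{align}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
Take $w=\Omega^R$. Within this proof, set $I_k=0$ for $|k|>R$. Conditionally on $\I$, a monomial in the $w_k$ has mean zero unless its indices split into opposite pairs.

\smallskip
\emph{Step 1: The quartic term.}
In a nonzero term of \eqref{N2}, the vectors $p,q$ are not collinear. Thus only the two orderings of $\{p',q'\}=\{-p,-q\}$ survive the averaging. By \eqref{Gamma},
\begin{align}
\E[N_2\,|\,\I]&=2\sum_{|p|\ne|q|}\kappa(p,q)^2\,\delta_{p,q}\varphi(p+q)\,I_pI_q\notag\\
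&=4\sum_{|p|<|q|}\kappa(p,q)^2I_pI_q\int\delta_{p,q}\varphi\,d\nu_{p,q}.\label{EN2}
\end{align}
The second equality uses the substitution $p\mapsto-p$. This proves the case $m=2$.

\smallskip
\emph{Step 2: The square of the cubic term.}
Let $\sum'$ denote summation over the non-collinear triples with $p+q+r=0$ and $|p|<|q|<|r|$. By \eqref{N1}, $N_1=4\sum'\Gamma\,w_pw_qw_r$. The monomial of a triple correlates only with that of the opposite triple. Since $N_0$ is $\I$-measurable,
\[
\E\Big[\frac{N_1^2}{4N_0}\,\Big|\,\I\Big]=4\sum\nolimits'\Gamma(p,q,r)^2\,\frac{I_pI_qI_r}{N_0}.
\]
We have $N_0\geq2\varphi(q)I_q+2\varphi(r)I_r$. The Cauchy--Schwarz inequality gives
\[
\big(\chi(q)+\chi(r)\big)^2I_qI_r\le\big(\varphi(q)I_q+\varphi(r)I_r\big)(I_q+I_r).
\]
Therefore
\begin{equation}\label{cs}
\E\Big[\frac{N_1^2}{4N_0}\,\Big|\,\I\Big]\le2\sum\nolimits'\frac{\Gamma(p,q,r)^2}{(\chi(q)+\chi(r))^2}\,\big(I_pI_q+I_pI_r\big).
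\end{equation}

As a function of $x=|k|^{-2}$, the weight $\varphi=(1+1/x)^s$ is convex and decreasing. Its affine interpolants are therefore decreasing in $x$. They lie above $\varphi$ between the two nodes and below $\varphi$ outside them. For $|p|<|q|<|r|$ this gives
\[
0\le\delta_{p,q}\varphi(r)\le\varphi(r)-\varphi(q),\qquad 0\le-\delta_{p,r}\varphi(q)\le\varphi(r)-\varphi(q).
\]
Applying \eqref{Gamma} to both pairs $(p,q)$ and $(p,r)$, we obtain
\[
\frac{\Gamma(p,q,r)^2}{(\chi(q)+\chi(r))^2}\le\big(\chi(r)-\chi(q)\big)^2\min\big\{\kappa(p,q)^2,\kappa(p,r)^2\big\}.
\]
A pair of vectors determines its triple, so it occurs at most once among the pairs $(p,q)$ and $(p,r)$ in \eqref{cs}. Hence
\begin{align*}
\E\Big[\frac{N_1^2}{4N_0}\,\Big|\,\I\Big]&\le2\sum_{|p|<|q|}\kappa(p,q)^2\big(\chi(p+q)-\chi(q)\big)^2I_pI_q\\
&=2\sum_{|p|<|q|}\kappa(p,q)^2I_pI_q\int\big(\chi-\chi(q)\big)^2d\nu_{p,q}.
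\end{align*}
Together with \eqref{Mj} and \eqref{EN2}, this proves the case $m=1$.
\end{proof}

\subsection{A comparison principle for weights}
Fix $0<|p|<|q|$ and a finitely supported probability measure $\nu$ on $\R^2\setminus\{0\}$. For a radial function $f$, put
\[
\A f=\int\big(f-f(q)\big)\,d\nu,\qquad \D f=\int\delta_{p,q}f\,d\nu,\qquad b=\int\frac{|k|^{-2}-|q|^{-2}}{|p|^{-2}-|q|^{-2}}\,d\nu(k).
\]
Writing out the affine interpolant shows that
\begin{equation}\label{DAb}
\D f=\A f+b\,\big(f(q)-f(p)\big).
\end{equation}
We call a strictly increasing radial function $f$ \emph{$\nu$-positive} if $\A f>0$ and $\D f>0$. When $b\geq0$, the first condition implies the second.

\begin{lemma}\label{lem:compare}
Let $f$ be $\nu$-positive.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $G$ is convex and $C^1$ on the range of $f$, with $G'>0$, then $G\circ f$ is $\nu$-positive.
\item If $f>0$, then $\D(f^2)-\frac12\int(f-f(q))^2d\nu>0$.
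\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write
\[
G\circ f=G(f(q))+G'(f(q))\big(f-f(q)\big)+e,
\]
where $e\geq0$ and $e(q)=0$. Then $\A e\geq0$, so $\A(G\circ f)>0$. This suffices if $b\geq0$. If $b<0$, then $\D e=\A e-b\,e(p)\geq0$, and hence $\D(G\circ f)>0$.

For (ii), put $S=\int(f-f(q))^2d\nu$. By \eqref{DAb}, the quantity in question equals
\[
2f(q)\A f+\tfrac12S+b\big(f(q)^2-f(p)^2\big)=2f(q)\D f+\tfrac12S-b\big(f(q)-f(p)\big)^2 .
\]
The left side is positive if $b\geq0$, and the right side is positive if $b<0$.
\end{proof}

The next two lemmas supply the weights to which this principle will be applied.

\begin{lemma}\label{lem:abs}
If $p$ and $q$ are not collinear, then $f(k)=|k|$ is $\nu_{p,q}$-positive.
\end{lemma}

\begin{lemma}\label{lem:log}
Let $\alpha$ be the angle between $p$ and $q$, and put
\[
\nu^*=\sin^2\!\alpha\;\nu_{p,q}+\cos^2\!\alpha\;\nu_{p,q^\perp}.
\]
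Then $f(k)=\log|k|$ is $\nu^*$-positive.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
For a general $\nu$, let
\[
\mathcal K_m(\nu)=\D\varphi-\frac{2-m}2\int\big(\chi-\chi(q)\big)^2d\nu .
\]
Suppose that $\jb k^{ms}$ is $\nu$-positive. Then $\mathcal K_m(\nu)>0$. This is immediate for $m=2$, and follows from Lemma~\ref{lem:compare}(ii) for $m=1$.

For (i), collinear pairs give $K_m=0$, so let $p,q$ be non-collinear. The function $x\mapsto(1+x^2)^{ms/2}$ is convex and increasing on $(0,\infty)$ when $ms\geq1$. By Lemmas~\ref{lem:abs} and~\ref{lem:compare}(i), the weight $\jb k^{ms}$ is $\nu_{p,q}$-positive. Thus $K_m(p,q)=\kappa(p,q)^2\mathcal K_m(\nu_{p,q})>0$.

For (ii), set $h=\frac14|p|^2|q|^2(|p|^{-2}-|q|^{-2})^2>0$. Then $\kappa(p,q)^2=h\sin^2\alpha$ and $\kappa(p,q^\perp)^2=h\cos^2\alpha$. Since all weights are radial,
\[
K_m(p,q)+K_m(p,q^\perp)=h\,\mathcal K_m(\nu^*).
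\]
The function $x\mapsto(1+e^{2x})^{ms/2}$ is convex and increasing on $\R$ for every $s>0$. By Lemmas~\ref{lem:log} and~\ref{lem:compare}(i), the weight $\jb k^{ms}$ is $\nu^*$-positive, and (ii) follows.
\end{proof}

\subsection{Proof of the two basic inequalities}
Both lemmas are unchanged by a simultaneous dilation of $p$ and $q$. We therefore assume that $|q|=1$.

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
The strict triangle inequality $|q+p|+|q-p|>2|q|$ gives $\A f>0$. It remains to show that $\D f>0$ when $b<0$.

Put $r=|p|\in(0,1)$, $Y=1+r^2$ and $\Pi=|q+p|\,|q-p|$. The parallelogram law gives $\Pi\le Y$ and
\[
\int|k|\,d\nu_{p,q}=\Big(\frac{Y+\Pi}2\Big)^{1/2},\qquad b=\Big(\frac Y{\Pi^2}-1\Big)\frac{r^2}{1-r^2}.
\]
If $b<0$, then $\Pi>Y^{1/2}$, so that $(Y+\Pi)/2\geq(Y\Pi)^{1/2}>Y^{3/4}$. By concavity of $x\mapsto(1+x)^{3/8}$ on $[0,1]$,
\[
\A f>(1+r^2)^{3/8}-1\geq(2^{3/8}-1)r^2>\frac{r^2}4 .
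\]
On the other hand, $\Pi\le Y$ implies
\[
-b\,(1-r)\le\Big(1-\frac1Y\Big)\frac{r^2}{1+r}=\frac{r^4}{(1+r^2)(1+r)}\le\frac{r^2}4 ,
\]
because $1+r^2\geq2r$ and $1+r\geq2r$. Now \eqref{DAb} gives $\D f>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:log}]
Put $\rho=|p|^2\in(0,1)$ and $\tau=\cos2\alpha$. Exchanging the roles of $q$ and $q^\perp$ if necessary, we may assume that $\tau\in[0,1]$. The measures $\nu_{p,q}$ and $\nu_{p,q^\perp}$ enter $\nu^*$ with weights $(1-\tau)/2$ and $(1+\tau)/2$, and
\[
|q+p|^2|q-p|^2=1+\rho^2-2\rho\tau,\qquad |q^\perp+p|^2|q^\perp-p|^2=1+\rho^2+2\rho\tau .
\]
Let $v=2\rho\tau/(1+\rho^2)$, so that $0\le v\le\tau$ and $v<1$. Then
\[
4\A f=\log(1+\rho^2)+H(v),\qquad H(x)=\frac{1-\tau}2\log(1-x)+\frac{1+\tau}2\log(1+x).
\]
On $[0,v]$ we have $H'(x)=(\tau-x)/(1-x^2)\geq\tau-x$. Hence
\[
H(v)\geq\frac{\tau v}2=\frac{\rho\tau^2}{1+\rho^2}.
\]
Also $\log(1+\rho^2)\geq\rho^2/(1+\rho^2)>\rho^3\tau^2/(1+\rho^2)$. Adding these bounds gives
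\begin{equation}\label{Alog}
\A f>\frac{\rho\tau^2}4\geq0 .
\end{equation}

Next put $P=1+\rho^2$ and $Q=2\rho$, so that $Q<P$. A direct computation yields
\[
\int|k|^{-2}d\nu^*=(1+\rho)\,\frac{P-Qx}{P^2-Q^2x},\qquad x=\tau^2 .
\]
The derivative of the quotient in $x$ is $-PQ(P-Q)/(P^2-Q^2x)^2$, so the right-hand side is concave on $[0,1]$. It is at least $1$ at $x=0$ and equals $1/(1+\rho)$ at $x=1$. Therefore
\[
\int|k|^{-2}d\nu^*-1\geq-\frac{\rho\tau^2}{1+\rho},\qquad\text{that is,}\qquad b\geq-\frac{\rho^2\tau^2}{1-\rho^2}.
\]
Finally, the inequality $\log y\le\frac12(y-1/y)$ for $y\geq1$ gives
\[
0<f(q)-f(p)=\frac12\log\frac1\rho\le\frac{1-\rho^2}{4\rho}.
\]
Thus $b\,(f(q)-f(p))\geq-\rho\tau^2/4$. With \eqref{Alog} and \eqref{DAb}, this proves $\D f>0$.
\end{proof}

\section{Growth and decay of Sobolev norms}\label{sec4}

\subsection{Proof of Theorem~\ref{thm1}}
By \eqref{N1} and continuity, $M_1$ is an odd function on $\X$. The law of $\Omega_{in}$ and the cutoff are even, so $\E_LM_1(\Omega_{in})=0$. Lemmas~\ref{lem:random} and~\ref{lem:taylor} now give
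\begin{equation}\label{mean}
\E_L\Big[\mathbf 1_{\{|t|\|\Omega_{in}\|_{C^\beta}\le\varepsilon_0\}}\|\Omega(t)\|_{H^s}^m\Big]=\E_L\|\Omega_{in}\|_{H^s}^m+t^2\,\E_LM_2(\Omega_{in})+O(|t|^3).
\end{equation}
Removing the indicator can only increase the left-hand side. It therefore suffices to prove that $\E_LM_2(\Omega_{in})>0$.

The function $M_2$ is continuous and satisfies $|M_2(w)|\le C\|w\|_\X^{m+2}$. By Lemma~\ref{lem:random} and uniform integrability,
\begin{equation}\label{limit}
\E_LM_2(\Omega_{in})=\lim_{R\to\infty}\E_LM_2(\Omega^R).
\end{equation}
The cutoff is $\I$-measurable. For large $R$, Proposition~\ref{prop:average} thus gives
\begin{equation}\label{pairs}
\E_LM_2(\Omega^R)\geq2m\sum_{|p|<|q|\le R}K_m(p,q)W_R(p,q),
\end{equation}
where
\[
W_R(p,q)=\E_L\big[\|\Omega^R\|_{H^s}^{m-2}I_pI_q\big]\geq0 .
\]

Choose a non-degenerate pair $p_0,q_0\in\mathcal S(a)$ with $|p_0|<|q_0|$. Since $m\le2$, for all $R\geq|q_0|$ we have
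\[
W_R(p_0,q_0)\geq W:=\E_L\big[\|\Omega_{in}\|_{H^s}^{m-2}I_{p_0}I_{q_0}\big].
\]
Here $W>0$, because $I_{p_0}I_{q_0}>0$ almost surely and a centered Gaussian measure on $L^2$ charges every centered ball.

Suppose first that $ms\geq1$. By Proposition~\ref{prop:positive}(i), all terms of \eqref{pairs} are nonnegative. Keeping one term and using \eqref{limit}, we get
\[
\E_LM_2(\Omega_{in})\geq2m\,K_m(p_0,q_0)\,W>0 .
\]

Suppose now that $a_{n^\perp}=a_n$ for all $n$, and let $|p|<|q|\le R$. Exchanging the independent, identically distributed variables $I_q$ and $I_{q^\perp}$ preserves $I_p$, $\|\Omega^R\|_{H^s}$ and $\|\Omega_{in}\|_{L^2}$. Hence $W_R(p,q^\perp)=W_R(p,q)$, and the right-hand side of \eqref{pairs} equals
\[
m\sum_{|p|<|q|\le R}\big(K_m(p,q)+K_m(p,q^\perp)\big)W_R(p,q).
\]
By Proposition~\ref{prop:positive}(ii), all terms are again nonnegative. The term indexed by $(p_0,q_0)$ has a positive lower bound independent of $R$. This completes the proof. \qed

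\subsection{Proof of Theorem~\ref{thm2}}
By \eqref{EN2}, the expression under the limit in \eqref{gamma} equals $\E N_2(\Omega^R)$. By \eqref{limit} with $m=2$ and $L=\infty$, the limit exists and
\begin{equation}\label{gammaK}
\gamma_{s,a}=\E N_2(\Omega_{in})=\lim_{R\to\infty}16\sum_{|p|<|q|\le R}K_2(p,q)\,a_p^2a_q^2 .
\end{equation}
Part (i) follows from Proposition~\ref{prop:positive}(i).

The partial sums in \eqref{gammaK} are homogeneous quartic polynomials in $a$. By \eqref{Nj} and Lemma~\ref{lem:random}, they are bounded by $C\|a\|_{h^\sigma}^4$ uniformly in $R$. By polarization, they are uniformly Lipschitz on bounded sets. Hence $a\mapsto\gamma_{s,a}$ is continuous, and the set in (ii) is open.

Now let $s<1/2$, $p=(1,0)$ and $q=(n,1)$, and take $\nu=\nu_{p,q}$ in \eqref{DAb}. The quantity $\A\varphi$ is half the second difference of $x\mapsto(2+x^2)^s$ at $x=n$. Thus
\[
\A\varphi=s(2s-1)n^{2s-2}(1+o(1))\qquad\text{as }n\to\infty.
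\]
The second difference of $x\mapsto(1+x^2)^{-1}$ gives $b=O(n^{-4})$ in the same way, and $\varphi(q)-\varphi(p)=O(n^{2s})$. Therefore $\D\varphi<0$ for all large $n$, and so $K_2(p,q)<0$.

Fix such an $n$ and let $\mathcal S(a)=\{\pm p,\pm q\}$. This set contains no non-collinear triple with sum zero, so $N_1(\Omega_{in})=0$. Since $p$ and $q$ are linearly independent, every nonzero term of \eqref{N2} already has its indices in opposite pairs. Thus \eqref{EN2} holds without averaging, and
\[
N_2(\Omega_{in})=16K_2(p,q)I_pI_q<0\qquad\text{almost surely}.
\]
This proves $\gamma_{s,a}<0$. By Proposition~\ref{prop:analytic}, it also proves the almost sure decrease of the norm.

Finally, $M_2(\Omega_{in})<0$ almost surely for $m=1,2$, by \eqref{Mj}. The data lie in a fixed four-dimensional space, so $\|\Omega_{in}\|_{C^\beta}\le CL$ on the cutoff event. For $L<\infty$ and small $|t|$, the indicator in \eqref{mean} therefore equals $1$ on that event. This gives \eqref{decay}. \qed

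\begin{remark}\label{rem:tail}
For these spectra, \eqref{mean} with $L=\infty$ shows that the mean decreases after removal of an event of probability $O(e^{-c/t^2})$. Suppose that, for some $C$, we had $\|\Phi_Tw\|_{H^s}\le Ce^{CT^2}$ for all $T$ and all $w$ with Fourier support in $\{\pm p,\pm q\}$ and $\|w\|_{L^2}=1$. Put $Z=\|\Omega_{in}\|_{L^2}$. By the scaling $\Phi_t(Zw)=Z\Phi_{Zt}w$, the removed event would contribute at most
\[
C^m\,\E\big[Z^me^{mCZ^2t^2}\mathbf 1_{\{Z\geq c/|t|\}}\big]=O(e^{-c'/t^2})\qquad\text{as }t\to0.
\]
Then \eqref{decay} would hold with $L=\infty$, contradicting part (b) of the conjecture. We do not know whether such a bound is true.
\end{remark}

\subsection{Proof of Corollary~\ref{cor}}
Take $s=1/2$, $m=2$ and $L=\infty$. The derivation of \eqref{mean}, \eqref{limit} and \eqref{pairs} used only random phases and the moment of order $m+3=5$, so it applies here.

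Suppose that $\E[I_pI_q]>0$ for some non-degenerate pair. Then Proposition~\ref{prop:positive}(i) gives $\E\|\Omega(t)\|_{H^{1/2}}^2>\E\|\Omega_{in}\|_{H^{1/2}}^2$ for small $t\ne0$, which contradicts invariance. There are only countably many pairs, so almost surely the Fourier support of $\Omega_{in}$ contains no non-degenerate pair. It then lies on a line through the origin or on a centered circle. \qed

\end{document}
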